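\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,xspace}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ff}{\varphi}
\newcommand{\dia}{\diamondsuit}
\newcommand{\rect}{\square}
\newcommand{\vX}{\overline{X}}
\newcommand{\vY}{\overline{Y}}
\newcommand{\vn}{\overline{n}}
\newcommand{\ecml}{{\sc ECML}\xspace}
\newcommand{\ecmlc}{{\sc ECML+C}\xspace}
\newcommand{\logic}{{\sc ECML+AS}\xspace}

\begin{document}
\title{Single exponential dynamic programming on tree decompositions: a logical characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Pilipczuk proved that problems expressible in {\sc Existential Counting Modal Logic} (\ecml) are solvable in time $c^t|G|^{O(1)}$ on graphs of treewidth $t$, and asked for a logical characterization of single exponential tractability. We add acyclicity and signs to \ecml and show that the resulting logic is both tractable and complete. Solutions of its formulas can be counted deterministically in time $c^t|G|^{O(1)}$, and also in time $c^d|G|^{O(1)}$ and polynomial space when an elimination forest of depth $d$ is given. Conversely, a graph parameter is definable in the logic if and only if its connection matrices, with identification of boundary vertices permitted, have single exponential rank. Otherwise the rank is $t^{\Omega(t)}$. Finally, every parameter of single exponential rank that is computable in polynomial time on graphs of bounded pathwidth admits both algorithms. This yields an unconditional dichotomy for the counting version of Courcelle's Theorem.
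\end{abstract}

\section{Introduction}

By Courcelle's Theorem~\cite{courcelle} and its extension to counting~\cite{als}, MSO-definable problems are tractable on graphs of bounded treewidth. The dependence on the width $t$ given by these theorems is in general enormous, whereas many concrete problems can be solved in time $c^t|G|^{O(1)}$. Pilipczuk~\cite{pil} explained a large part of this phenomenon by {\sc Existential Counting Modal Logic} (\ecml). His main theorem states that solutions of any fixed \ecml formula can be counted in time $c^t|G|^{O(1)}$. Using Cut\&Count~\cite{cutcount}, he also obtained a randomized decision algorithm for \ecmlc, an extension by connectivity requirements.

The algorithmic side has since developed in two directions. Bodlaender et al.~\cite{bckn} gave deterministic single exponential algorithms for the main connectivity problems, and used determinants to count Steiner trees and Hamiltonian cycles; see also~\cite{wlodarczyk,mannens}. Secondly, when treewidth is replaced by the depth $d$ of an elimination forest, time $c^d|G|^{O(1)}$ can often be combined with polynomial space~\cite{hk,npsw,kratsch}. Bergougnoux, Chekan and Stamoulis~\cite{bcs} proved this for a logic that essentially is \ecml with connectivity, acyclicity and clique constraints. All these polynomial space algorithms for connectivity are randomized and do not count solutions. For {\sc Hamiltonian Cycle}, the deterministic polynomial space algorithm of~\cite{belbasi} takes time $(4t)^d|G|^{O(1)}$.

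Such results give sufficient conditions, but the question raised in~\cite{pil} was about a \emph{characterization}. For finite tree automata there is one: they recognize exactly the properties definable in MSO with modular counting~\cite{bp}. For counting problems, the analogue of the number of states is the rank of a \emph{connection matrix}~\cite{fls}, and Lov\'asz~\cite{lovasz-large} lists the description of parameters of exponentially bounded rank as a problem. Schrijver~\cite{schrijver} characterized spin models by rank growth. Recently Whistler~\cite{whistler} proved a conjecture of Regts and Sevenster~\cite{rs} by characterizing the parameters of exponentially bounded \emph{edge}-connection rank. Both theorems concern parameters that are multiplicative over disjoint unions, which excludes, for instance, the number of Hamiltonian cycles or of vertex covers of a prescribed size.

\medskip\noindent{\bf Our contribution.} We extend \ecml by acyclicity requirements and by signs of solutions, and call the result \logic. We prove three theorems.

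Theorem~\ref{thm:alg} states that solutions of \logic formulas can be counted deterministically in time $c^t|G|^{O(1)}$, or in time $c^d|G|^{O(1)}$ and polynomial space. It contains both tractability theorems of~\cite{pil} and removes randomization from the second one. For treewidth, this was to be expected after~\cite{bckn}. For treedepth, we know of no earlier deterministic algorithm with these resources, even for {\sc Hamiltonian Cycle}.

Theorem~\ref{thm:complete} is the converse. A graph parameter, multiplicative or not, is definable in \logic if and only if its connection rank is single exponential. Otherwise the rank is $t^{\Omega(t)}$ for all large $t$. Thus no extension of the logic can count anything more by linear dynamic programming with single exponential tables.

Theorem~\ref{thm:reduction} makes the converse algorithmic. A sufficiently small rank for \emph{one} boundary size turns polynomial time on graphs of bounded pathwidth into single exponential time for all widths. In particular, every MSO counting problem either has rank $t^{\Omega(t)}$ or admits both of the above algorithms.

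Our lower bounds concern rank, not arbitrary algorithms. They are unconditional; in particular they do not use the Exponential Time Hypothesis, whose refutation has been announced~\cite{eth}. Our connection matrices allow a piece of a graph to identify boundary vertices, as in~\cite{bauderon,schrijver}. For the ordinary connection matrices we prove the dichotomy on graphs of bounded degree.

\medskip\noindent{\bf Outline.} Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:logic} defines the logic. Section~\ref{sec:tract} proves its tractability, and Section~\ref{sec:conn} deals with connectivity. Section~\ref{sec:complete} contains the characterization, Section~\ref{sec:noformula} its algorithmic consequences, and Section~\ref{sec:concl} open problems. The polynomial space algorithm is described in Appendix~\ref{app:space}. Appendices~\ref{app:standard} and~\ref{app:span} prove the two algebraic lemmas behind Theorems~\ref{thm:complete} and~\ref{thm:reduction}.

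\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}

A \emph{graph} $G=(V,E)$ is a finite directed multigraph, possibly with loops, whose arcs have colours from a fixed finite set. Each arc has two \emph{ends}, a tail and a head. We put $|G|=|V|+|E|$. Undirected graphs are oriented arbitrarily. The fixed edge sets of~\cite{pil} are encoded by colours, and the fixed vertex sets by loops of reserved colours. A \emph{parameter} is an isomorphism-invariant function from graphs to $\C$; we extend it linearly to formal combinations of graphs.

\subsection{Treewidth and treedepth}

We use the standard notions of tree and path decompositions. A tree decomposition can be made \emph{nice} in polynomial time without increasing its width~\cite{cutcount}. Then the root and the leaves have empty bags, and each inner node introduces a vertex, introduces an arc, forgets a vertex, or joins two equal bags; each arc is introduced once. An \emph{elimination forest} of $G$ is a rooted forest on $V$ in which the endpoints of each arc are in the ancestor relation. Its depth is the largest number of vertices on a path from a root to a leaf.

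\subsection{Algebraic tools}

A \emph{superalgebra} is a $\mathbb{Z}_2$-graded $\C$-algebra in which even elements are central and odd elements anticommute. Tensor products obey the same sign rule. We write $\Lambda[\theta_1,\dots,\theta_g]$ for the exterior algebra, and $\theta_I$ for the product of the $\theta_i$, $i\in I$, in increasing order. For a finite set $Q$, the algebra $\C^Q$ is even and has a basis of orthogonal idempotents $1_s$, $s\in Q$.

For a partition $\lambda\vdash k$, let $[\lambda]$ be the corresponding irreducible representation of $S_k$, and let $e_\lambda\in\C S_k$ be its central idempotent. The ideal $e_\lambda\C S_k$ is the \emph{block} of $\lambda$. By the branching rule, for $N\ge k$ the two-sided ideal of $\C S_N$ generated by $e_\lambda$ is the sum of the blocks of all $\mu\supseteq\lambda$. Fix a tableau of shape $\lambda$. Its \emph{Specht polynomial} is the product of $x_i-x_j$ over all pairs $i<j$ lying in one column. This polynomial generates a copy of $[\lambda]$, so it is fixed by $e_\lambda$. See~\cite{sagan} for background.

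Let $\C[V]$ be the polynomial ring whose variables are the elements of $V$. Let $\Kk_k\subseteq\C[V]$ be the ideal generated by the products $\prod_{i<j}(v_i-v_j)$ for distinct $v_1,\dots,v_k\in V$.

\begin{theorem}[Kleitman and Lov\'asz, see~\cite{lovasz-stable}]\label{thm:kl}
A polynomial belongs to $\Kk_k$ if and only if it vanishes at every point with at most $k-1$ distinct coordinates.
\end{theorem}

\section{The model of logic}\label{sec:logic}

\subsection{The inner logic}

The inner logic is that of~\cite{pil}. Its formulas are evaluated at a vertex of a graph equipped with vertex sets $\vX=(X_1,\dots,X_p)$ and arc sets $\vY=(Y_1,\dots,Y_q)$. They are built from atoms by boolean connectives and modalities $\dia^S$, where $S\subseteq\N$ is ultimately periodic.

A \emph{step} from $v$ starts at an arc end attached to $v$ and goes to the other end of that arc; a loop thus provides two steps. The formula $\dia^S\psi$ holds at $v$ if the number of steps from $v$ after which $\psi$ holds belongs to $S$. The atom $X_i$ tests the current vertex. The remaining atoms occur only under a modality and describe the last step: its colour, its membership in $Y_j$, and whether it went along the arc ($\downarrow$) or against it ($\uparrow$). We write $\dia$ for $\dia^{\N\setminus\{0\}}$ and $\rect\psi$ for $\neg\dia\neg\psi$.

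\subsection{The outer logic}

A formula of \logic is a triple $\ff=(\psi,J_A,J_S)$, where $\psi$ is an inner formula and $J_A,J_S\subseteq\{1,\dots,q\}$. A \emph{solution} is a pair $(\vX,\vY)$ such that $\psi$ holds at every vertex, and $Y_j$ is a forest, ignoring directions, for every $j\in J_A$. Its \emph{profile} is the vector $(|X_1|,\dots,|X_p|,|Y_1|,\dots,|Y_q|)$.

The \emph{sign} of a solution is defined like the sign of a term of a Pfaffian. For $j\in J_S$ take two \emph{port names} $j^+$ and $j^-$. An arc $uv\in Y_j$ \emph{occupies} the ports $(u,j^+)$ and $(v,j^-)$. The \emph{type} of a vertex records which sets $X_i$ contain it and which of its ports are occupied. The type is \emph{odd} if the number of these ports is odd. Fix linear orders on names and on types. The sign is $0$ if a port is occupied twice or two vertices have the same odd type. Otherwise, list the occupied ports in two ways:
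\begin{itemize}
\item pair by pair, over all $j\in J_S$ and $uv\in Y_j$, writing $(u,j^+)$ before $(v,j^-)$;
\item vertex by vertex, with the vertices sorted by type and the ports of a vertex by name.
\end{itemize}
The sign is that of the permutation between the two lists. It is well defined, as exchanging two blocks of equal even length is an even permutation. If $J_S=\emptyset$, all signs are $1$.

Let $N_\ff(G,\vn)$ be the sum of the signs of all solutions with profile $\vn$. A parameter $f$ is \emph{definable in} \logic if, for some $\ff$ and some \emph{weight function} $w\colon\N^{p+q}\to\C$,
\[ f(G)=\sum_{\vn}w(\vn)\,N_\ff(G,\vn). \]
Counting solutions of \ecml formulas is the case where $J_A=J_S=\emptyset$ and $w$ is the indicator of an arithmetic condition. The weights may depend on $|V|$ and on the sizes of colour classes, since $\psi$ can force quantified sets to equal these sets.

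\begin{example}
Take $(X\Rightarrow\rect\neg Y)\wedge(\neg X\Rightarrow\rect(Y\Leftrightarrow\neg X))$ and require $Y$ to be acyclic. Solutions correspond bijectively to feedback vertex sets $X$.
\end{example}

\begin{example}
The formula $\dia^{\{1\}}(Y_1\wedge\uparrow)\wedge\dia^{\{1\}}(Y_1\wedge\downarrow)$ says that $Y_1$ is a directed cycle cover. With $J_S=\{1\}$, $1^+<1^-$ and $w=1$ it defines the determinant of the adjacency matrix. Instead, put $J_S=\emptyset$ and add an acyclic set $Y_2\subseteq Y_1$. With $w(n_1,n_2)=1/n_1$ for $n_1=n_2+1$, and $w=0$ elsewhere, we obtain the number of Hamiltonian cycles.
\end{example}

\section{Tractability of problems expressible in \logic}\label{sec:tract}

\begin{theorem}\label{thm:alg}
For every formula $\ff$ of \logic there is a constant $c$ such that all the numbers $N_\ff(G,\vn)$ can be computed deterministically
\begin{enumerate}
\item in time $c^t|G|^{O(1)}$, given a tree decomposition of width $t$;
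\item in time $c^d|G|^{O(1)}$ and space $|G|^{O(1)}$, given an elimination forest of depth $d$.
\end{enumerate}
\end{theorem}

The theorem follows from Lemmas~\ref{lem:model} and~\ref{lem:eval} below, which use the following algebraic description of a dynamic program.

\begin{definition}
A \emph{model} $\Mm$ consists of
\begin{itemize}
\item a \emph{vertex algebra} $\Aa=\C^Q\otimes\Lambda[\theta_1,\dots,\theta_g]$, where $g\geq1$ and $Q$ is a finite nonempty set of \emph{spins};
\item a \emph{coefficient algebra} $\Rr=\C[z_1,\dots,z_r]\otimes\Lambda[\zeta_1,\dots,\zeta_{r'}]$;
\item an even element $\omega_c\in\Rr\otimes\Aa\otimes\Aa$ for each colour $c$;
\item a parity-preserving linear map $\ell\colon\Aa\to\Rr$.
\end{itemize}
\end{definition}

For $a\in\Aa$ let $a(v)$ be its copy in the factor $v$ of $\Rr\otimes\Aa^{\otimes V}$. For an arc $e=uv$ of colour $c$, let $\omega_e$ be the image of $\omega_c$ under $a\otimes a'\mapsto a(u)a'(v)$. Define $\ell_v(x\cdot a(v))=x\cdot\ell(a)$ for $x$ not involving $v$. The maps $\ell_v$ commute, and so do the elements $\omega_e$. Hence we can put
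\[ Z_\Mm(G)=\Big(\prod_{v\in V}\ell_v\Big)\Big(\prod_{e\in E}\omega_e\Big)\in\Rr. \]
This is a polynomial of degree $O(|G|)$ in constantly many variables. We call $\Mm$ \emph{algebraic} if all the coefficients of $\omega_c$ and $\ell$ lie in a number field. Then $Z_\Mm(G)$ has polynomial bit size.

\begin{lemma}\label{lem:model}
For every $\ff$ there is an algebraic model $\Mm$ such that $N_\ff(G,\vn)$ is the sum over $I$ of the coefficients of $z^{\vn}\zeta_I$ in $Z_\Mm(G)$.
\end{lemma}

\begin{proof}
The vertex algebra is a tensor product of four kinds of factors.

\smallskip\noindent{\bf States.} Let $\dia^{S_i}\psi_i$, for $1\le i\le l$, be the modal subformulas of $\psi$. As in~\cite{pil}, a \emph{state} $s=(\pi,b)$ consists of a prediction $\pi\in\{0,1\}^l$ of their truth values and an alignment $b\in\{0,1\}^p$ to the sets $X_i$. The first factor is the algebra of functions on states.

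\smallskip\noindent{\bf Counters.} Choose $N,m\geq1$ such that $n\in S_i\Leftrightarrow n+m\in S_i$ for $n\geq N$. In $\C^{m+1}\otimes\Lambda[\eta_1,\dots,\eta_{2N}]$, let $\gamma_i$ be the element whose first $m$ coordinates are the $m$-th roots of unity and whose last coordinate is $\sum_{j<N}\eta_{2j-1}\eta_{2j}$. Its minimal polynomial is $x^N(x^m-1)$. So there are functionals $\ell_i^1,\ell_i^0$, vanishing on odd elements, such that $\ell^1_i(\gamma_i^n)$ is the indicator of $n\in S_i$ and $\ell^0_i(\gamma_i^n)$ is the indicator of $n\notin S_i$.

\smallskip\noindent{\bf Forests.} For each $j\in J_A$ we use the representation of forests due to Caracciolo et al.~\cite{cjsss}. Take $\Lambda[\alpha,\beta]$ with the functional that maps $1,\alpha\beta$ to $1$ and $\alpha,\beta$ to $0$. Writing vertices as subscripts, put
\[ F_j(u,v)=(\alpha_u-\alpha_v)(\beta_u-\beta_v)-\alpha_u\beta_u\alpha_v\beta_v=(\alpha_u-\alpha_v)(\beta_u-\beta_v)(1-\alpha_u\beta_u). \]
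If $Y_j$ contains a cycle, then $\prod_{uv\in Y_j}F_j(u,v)=0$, because the differences $\alpha_u-\alpha_v$ are linearly dependent. For $u\neq v$, applying the functional to $F_j(u,v)$ at either endpoint gives $1$. Removing leaves one by one, we see that a forest evaluates to $1$.

\smallskip\noindent{\bf Signs.} Take the exterior algebra generated by the port names, and an odd variable $\zeta_{b,I}$ for each odd type $(b,I)$, ordered like the types. For an alignment $b$, the map $\ell^b$ sends $\theta_I$ to $1$ if $|I|$ is even, and to $\zeta_{b,I}$ otherwise. By the definition of the sign, $\prod_{j\in J_S}\prod_{uv\in Y_j}\theta_{j^+}(u)\theta_{j^-}(v)$ evaluates to the sign times an ordered monomial in the variables $\zeta$.

\smallskip
Now let $\omega_c$, placed on an arc $uv$, be the sum over all states $s,s'$ and all $D\subseteq\{1,\dots,q\}$ of
\[ 1_s(u)1_{s'}(v)\prod_{j\in D}z_{p+j}\prod_{i=1}^l\gamma_i(u)^{\varepsilon_i}\gamma_i(v)^{\varepsilon'_i}\prod_{j\in D\cap J_A}\!F_j(u,v)\prod_{j\in D\cap J_S}\!\theta_{j^+}(u)\theta_{j^-}(v). \]
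Here $D$ lists the sets $Y_j$ containing the arc. The bit $\varepsilon_i$ is the value of $\psi_i$ after the step from $u$ to $v$, as determined by $c$, $D$ and $s'$; the bit $\varepsilon_i'$ is defined likewise for the opposite step. On the component of a state $(\pi,b)$, the map $\ell$ is zero if the state makes $\psi$ false. Otherwise it is $z_1^{b_1}\cdots z_p^{b_p}$ times the tensor product of the $\ell_i^{\pi_i}$, the forest functionals and $\ell^b$.

Expand $Z_\Mm(G)$ over the choices of $\vX$, $\vY$ and the predictions. The counters keep exactly the choices in which all predictions agree with the counts computed from the neighbouring states. By induction on modal depth, for given $\vX,\vY$ there is exactly one such choice, namely the true values. So each solution contributes its sign times $z^{\vn}$ times an ordered monomial in $\zeta$, and nothing else contributes. \qed
\end{proof}

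\begin{lemma}\label{lem:eval}
For a fixed algebraic model $\Mm$, the value $Z_\Mm(G)$ can be computed within the bounds of either part of Theorem~\ref{thm:alg}.
\end{lemma}

\begin{proof}
For a node of a nice tree decomposition with bag $B$, multiply $\omega_e$ over the arcs introduced in its subtree, and apply $\ell_v$ for the vertices forgotten there. The result is a \emph{table} in $\Rr\otimes\Aa^{\otimes B}$, with at most $(\dim\Aa)^{t+1}$ entries of polynomial size. Introducing a vertex tensors the table with $1$, introducing $e$ multiplies it by $\omega_e$, forgetting $v$ applies $\ell_v$, and a join multiplies two tables. This proves the first part. The second is proved in Appendix~\ref{app:space}. \qed
\end{proof}

\section{Connectivity requirements}\label{sec:conn}

In \ecmlc~\cite{pil}, the arithmetic condition on a solution may also involve numbers of connected components of the subgraphs determined by the fixed and quantified sets. For a quantified set, the condition has to remain true when this number decreases.

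\begin{corollary}
Every problem expressible in \ecmlc can be decided deterministically within the bounds of either part of Theorem~\ref{thm:alg}.
\end{corollary}

\begin{proof}
Components of the fixed sets are counted directly. For each quantified set, let $H$ be the subgraph it determines. Add a vertex set equal to $V(H)$ and an acyclic arc set $F\subseteq E(H)$; the inner logic can express both relations. The number $|V(H)|-|F|$ is at least the number of components of $H$, with equality for some $F$. By monotonicity, we may substitute it for that number in the arithmetic condition. As $J_S=\emptyset$, it remains to test whether $N_\ff(G,\vn)>0$ for some admissible profile $\vn$. \qed
\end{proof}

\section{The completeness of the logic}\label{sec:complete}

A \emph{$t$-piece} is a graph with labels $1,\dots,t$ placed on its vertices; one vertex may carry several labels. A \emph{$t$-context} is a $t$-piece whose labels are on distinct vertices. For a piece $H$ and a context $K$, we form $H\oplus K$ from their disjoint union by identifying equally labelled vertices. The \emph{connection rank} $r_f(t,n)$ is the rank of the matrix
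\[ \big(f(H\oplus K)\big)_{H,K}, \]
where $H$ ranges over $t$-pieces with $|H|\le n$, and $K$ over all $t$-contexts. Suppose that a dynamic program summarizes $H$ by a vector from which $f(H\oplus K)$ is obtained by a linear map depending only on $K$. Then this vector needs at least $r_f(t,n)$ coordinates.

For $t\geq1$ we have $r_f(t,n)\le r_f(t+1,n)$: put the new label next to label $t$ in each piece, and on a new isolated vertex in each context.

\begin{theorem}\label{thm:complete}
For every parameter $f$ the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is definable in \logic;
\item[(b)] $f=L\circ Z_\Mm$ for some model $\Mm$ and some linear map $L\colon\Rr\to\C$;
\item[(c)] there is a constant $c$ such that $r_f(t,n)\le c^tn^c$ for all $t,n\geq1$;
\item[(d)] $r_f(2k,k)<\sqrt{k!/2^k}$ for at least one $k\geq2$.
\end{enumerate}
\end{theorem}

Arbitrary weight functions cannot be avoided in (a), since every function of $|V|$ satisfies (c). We return to their computability in Section~\ref{sec:noformula}.

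The proof extracts two families of linear identities from (d). The use of Young diagrams for this purpose goes back to the theory of polynomial identities~\cite{amitsur}. Fix a vertex set $V$ and a set $E$ of coloured arcs whose ends are not yet attached. Let $U$ be the vector space with basis $V$. The ways of attaching the tails and the heads form a basis of $T=U^{\otimes E}\otimes U^{\otimes E}$, so $f$ is a linear functional on $T$. We identify homogeneous polynomials in $\C[V]$ with symmetric tensors over $U$.

\begin{definition}
Let $k\geq2$. A parameter $f$ is \emph{$k$-tame} if there is $\lambda\vdash k$ such that, for all $V$ and $E$:
\begin{enumerate}
\item[(T1)] $f(e_\lambda y)=0$ for every $y\in T$, whenever $e_\lambda$ acts on the tails of $k$ arcs of one colour;
\item[(T2)] $f(h\otimes y)=0$ whenever a homogeneous $h\in\Kk_k$ is placed on some tails, or on some heads, of arcs of one colour, and $y$ is any tensor on the remaining ends.
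\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
If $r_f(2k,k)<\sqrt{k!/2^k}$, then $f$ is $k$-tame.
\end{lemma}

\begin{proof}
There are at most $2^k$ partitions of $k$, and $\sum_\lambda(\dim[\lambda])^2=k!$. So $\dim[\lambda]>r_f(2k,k)$ for some $\lambda$. For $k\le t\le2k$, the row space of the matrix defining $r_f(t,k)$ is a representation of $S_k$, acting on the labels $1,\dots,k$. It is too small to contain $[\lambda]$. Hence
\begin{equation}\label{eq:null}
f(e_\lambda H\oplus K)=0\quad\text{for all $t$-pieces $H$ with $|H|\le k$ and all $t$-contexts $K$.}
\end{equation}

For (T1), take a graph and $k$ of its arcs. Let $v_1,\dots,v_m$ be the distinct vertices at their tails. Move the $i$-th tail to a new vertex labelled $i$, and label $v_j$ by $k+j$. This gives a context $K$. Let $H$ have $m$ vertices and no arcs, with the $j$-th vertex carrying $k+j$ and every $i$ whose tail was at $v_j$. Then \eqref{eq:null} is (T1).

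For (T2), note that $\prod_{i<j}(v_i-v_j)$ is a multiple of the Specht polynomial $h_\lambda(v_1,\dots,v_k)$. The symmetric tensor of a product $h_\lambda h'$ is a combination of tensors $h_\lambda\otimes h'$, with $h_\lambda$ placed on various subsets of the ends. So we may assume that $h=h_\lambda(v_1,\dots,v_k)$ and that $y$ is a basis tensor. Add new vertices $u_1,\dots,u_k$, label $u_i$ by $i$ and $v_i$ by $k+i$, and attach the ends according to $h_\lambda(u_1,\dots,u_k)\otimes y$. This is a linear combination $K$ of contexts. Let $H$ have $k$ vertices and no arcs, the $i$-th vertex carrying $i$ and $k+i$. Then $e_\lambda H\oplus K=(e_\lambda h)\otimes y=h\otimes y$, and \eqref{eq:null} applies. \qed
\end{proof}

All $k$-tame parameters are captured by one \emph{standard model}. A \emph{channel} is a triple $\kappa=(c,j,\pm)$, where $c$ is a colour and $1\le j\le k$. A spin is a function $s$ from channels to $\{1,\dots,k-1\}$, and there is one generator $\theta_\kappa$ for each channel. The coefficient algebra is freely generated by even variables $\tau_{\kappa,i}$ for $1\le i<k$, and by variables $z_{s,I}$ of parity $|I|$, where $s$ is a spin and $I$ a set of channels. Put $\xi_\kappa=\sum_s\tau_{\kappa,s(\kappa)}1_s$ and
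\[ \omega_c=\sum_{j=1}^k\big(\xi_{c,j,+}\otimes\xi_{c,j,-}+\theta_{c,j,+}\otimes\theta_{c,j,-}\big),\qquad \ell(1_s\theta_I)=z_{s,I}. \]
Let $Z_k(G)$ be the value of this model; its coefficients are integers. The next lemma is proved in Appendix~\ref{app:standard}.

\begin{lemma}\label{lem:standard}
If $f$ is $k$-tame, then $\sum_i\alpha_iZ_k(G_i)=0$ implies $\sum_i\alpha_if(G_i)=0$. Equivalently, $f=L\circ Z_k$ for some linear map $L$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:complete}]
Lemma~\ref{lem:model} gives (a)$\Rightarrow$(b), and (c)$\Rightarrow$(d) is immediate.

For (b)$\Rightarrow$(c), a context $K$ has a table $x_K\in\Rr\otimes\Aa^{\otimes t}$, obtained by multiplying its arc elements and applying $\ell$ at its unlabelled vertices. A piece $H$ defines an $\Rr$-linear map $\Phi_H\colon\Rr\otimes\Aa^{\otimes t}\to\Rr$: move the $i$-th factor to the vertex of $H$ labelled $i$, multiply by the arc elements of $H$, and apply $\ell$ at all its vertices. Then $f(H\oplus K)=L(\Phi_H(x_K))$, which is linear in $\Phi_H$. The map $\Phi_H$ is given by $(\dim\Aa)^t$ elements of $\Rr$ of degree $O(n)$. So it lies in a fixed space of dimension $(\dim\Aa)^t\cdot O(n^r)$.

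For (d)$\Rightarrow$(a), Lemmas~\ref{lem:tame} and~\ref{lem:standard} give $f=L\circ Z_k$. A term in the expansion of $Z_k(G)$ chooses a spin for every vertex and one of the $2k$ summands of $\omega_c$ for every arc. We describe these choices by a formula. Quantify a partition of $V$ into sets $X_{s,I}$, and a partition of $E$ into sets $Y_{c,j,s,s'}$ and $Y_{c,j}$. The sets $Y_{c,j}$ are those indexed by $J_S$, so the port names are the channels. The inner formula checks that these are partitions, and that:
\begin{itemize}
\item all arcs of $Y_{c,j,s,s'}$ and $Y_{c,j}$ have colour $c$;
\item the arcs of $Y_{c,j,s,s'}$ lead from spin $s$ to spin $s'$;
\item a vertex of $X_{s,I}$ has exactly the ports in $I$ occupied, each once.
\end{itemize}
The solutions correspond to the terms in which no generator $\theta_\kappa(v)$ is repeated. The value of such a term is the sign of the solution times a monomial in $\tau$ and $z$, with the odd variables in the order of types. This monomial is determined by the profile $\vn$. Let $w(\vn)$ be its image under $L$. \qed
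\end{proof}

The last formula has $J_A=\emptyset$, so acyclicity can always be traded for signs and weights.

\begin{remark}
In contrast to acyclicity, connectivity is not definable. Let $f$ be its indicator. Every partition of the labels is represented by a piece without arcs, and by a context consisting of paths. The entry for partitions $\pi,\pi'$ is $\sum_{\rho\geq\pi,\pi'}\mu(\rho,\hat1)$, where $\mu$ is the M\"obius function of the partition lattice. Since $\mu(\rho,\hat 1)\ne0$ for all $\rho$, this matrix is nonsingular, and $r_f(t,t)$ is at least the Bell number. Thus no linear dynamic program with single exponential tables counts the solutions of all \ecmlc formulas.
\end{remark}

\section{Tractability without a formula}\label{sec:noformula}

Theorem~\ref{thm:complete} does not say how to find the weights. We show that they are determined by the values of $f$ on graphs of bounded pathwidth. The key is the following lemma, proved in Appendix~\ref{app:span}.

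\begin{lemma}\label{lem:span}
For every model $\Mm$ there is $p$ such that, for every graph $G$, the value $Z_\Mm(G)$ is a linear combination of values $Z_\Mm(H)$ on graphs $H$ of pathwidth at most $p$ with $|H|=|G|$.
\end{lemma}

\begin{theorem}\label{thm:reduction}
For every $k\geq 2$ there are a constant $p$ and deterministic algorithms, obeying the respective bounds of Theorem~\ref{thm:alg}, that do the following. Given $G$, they output polynomially many rational numbers $\alpha_i$ and graphs $H_i$, of polynomial size and with path decompositions of width at most $p$, such that
\[ f(G)=\sum_i\alpha_if(H_i)\qquad\text{for every $k$-tame parameter $f$.} \]
\end{theorem}

\begin{proof}
Take $p$ from Lemma~\ref{lem:span} for the standard model, and compute $Z_k(G)$ by Lemma~\ref{lem:eval}. Every graph of size $|G|$ and pathwidth at most $p$ is built by at most $2|G|$ operations. Each operation introduces an active vertex, adds an arc between active vertices, or forgets an active vertex, and at most $p+1$ vertices are active at a time.

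A partial construction with $s$ active vertices has a table in $\Rr\otimes\Aa^{\otimes s}$, and the operations act on tables linearly. For each number $j\le2|G|$ of operations and each $s$, we keep a list of partial constructions whose tables form a basis of the span of all such tables. To pass from $j$ to $j+1$, apply each of the constantly many operations to each listed construction, and prune by Gaussian elimination. The dimensions and bit sizes are polynomial, so this takes polynomial time.

Let the $H_i$ be all the listed graphs with $s=0$. By Lemma~\ref{lem:span}, the integer linear system $Z_k(G)=\sum_i\alpha_iZ_k(H_i)$ is solvable, hence solvable over $\mathbb{Q}$. We solve it and apply Lemma~\ref{lem:standard}. \qed
\end{proof}

Call a rational-valued parameter \emph{slicewise polynomial} if, for every fixed $p$, it is computable in polynomial time on graphs given with a path decomposition of width $p$. The number of satisfying assignments of an MSO formula with free vertex and edge set variables is an example~\cite{als}. Lemma~\ref{lem:tame} and Theorem~\ref{thm:reduction} give a dichotomy.

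\begin{corollary}\label{cor:dichotomy}
Let $f$ be slicewise polynomial. Then either $r_f(2k,k)\geq\sqrt{k!/2^k}$ for all $k\geq2$, or $f$ can be computed deterministically within the bounds of both parts of Theorem~\ref{thm:alg}.
\end{corollary}

In the second case the weights in Theorem~\ref{thm:complete} can be chosen computable in polynomial time, with arguments in unary. Indeed, on the monomials corresponding to given numbers of vertices and arcs, a suitable $L$ is found by solving $L(Z_k(H_i))=f(H_i)$.

For bounded degree, identification of boundary vertices is unnecessary. Let $f$ be defined on simple undirected graphs of maximum degree at most $\Delta$. Define a matrix $M_k(f)$ as follows. Its rows are the perfect matchings between $\{1,\dots,k\}$ and $\{k+1,\dots,2k\}$. Its columns are the graphs of maximum degree at most $\Delta$ in which $1,\dots,2k$ are pairwise nonadjacent vertices of degree less than $\Delta$. An entry is the value of $f$ on the union. This is a submatrix of the ordinary connection matrix of~\cite{fls}.

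\begin{corollary}\label{cor:degree}
Let $f$ be a slicewise polynomial parameter of simple graphs of maximum degree at most $\Delta$. Then either $\operatorname{rk}M_k(f)\geq\sqrt{k!/2^k}$ for all $k\geq3$, or $f$ can be computed deterministically within the bounds of both parts of Theorem~\ref{thm:alg}.
\end{corollary}

\begin{proof}
Greedily colour the input with $\Delta^2+1$ colours, so that vertices at distance one or two differ. An edge between colours $i<j$ becomes an arc of colour $(i,j)$, directed from $i$ to $j$. Call a graph with such arc colours \emph{good} if its degrees are at most $\Delta$, the ends at each vertex agree on the colour of that vertex, and no vertex has two ends of the same arc colour. Good graphs are simple, and the coloured input is good. Let $\tilde f$ equal $f$ on good graphs and $0$ elsewhere; it is slicewise polynomial.

Suppose that $\operatorname{rk}M_k(f)<\sqrt{k!/2^k}$ for some $k\geq3$. As in Lemma~\ref{lem:tame}, some $e_\lambda$ annihilates the row space of $M_k(f)$. Permuting the tails of $k$ arcs of one colour does not affect goodness. In a good graph these arcs form a matching, and no other arc joins two of their endpoints. So $\tilde f$ satisfies (T1). Every monomial of an element of $\Kk_k$ is divisible by a square, so all the graphs occurring in (T2) fail to be good. Hence $\tilde f$ is $k$-tame, and Theorem~\ref{thm:reduction} applies. \qed
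\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

We have shown that \logic defines exactly the graph parameters of single exponential connection rank. We have also shown that, for slicewise polynomial parameters, this rank condition suffices for deterministic single exponential algorithms. Three questions remain.

The first concerns pieces whose labels must be on distinct vertices. With this restriction Theorem~\ref{thm:complete} is false. The indicator of having only loops would have rank one. However, $k!$ pieces that identify the labels in pairs, against $k!$ matchings, give an identity matrix, so this indicator is not definable. We do not know whether Corollary~\ref{cor:dichotomy} survives the restriction on graphs of unbounded degree.

Secondly, our characterization concerns counting in characteristic zero. Is there an analogue for decision problems, or for counting modulo a prime, where Cut\&Count takes place?

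Finally, the constant $p$ in Theorem~\ref{thm:reduction} comes from a Noetherian argument. An explicit bound would give an explicit exponent of $|G|$.

\appendix

\section{Details of the polynomial space algorithm from Lemma~\ref{lem:eval}}\label{app:space}

Computing a single coefficient of a table by plain recursion may cost a factor $2^{\Theta(d)}$ at each of $d$ levels. We avoid this by processing many levels at once. The starting point is the halving technique of Gurevich and Shelah~\cite{gs}.

\begin{lemma}\label{lem:product}
Let $F_1,\dots,F_m$ be even elements of $\Rr\otimes\Lambda$, where $\Lambda$ is an exterior algebra, and let their coefficients in $\Rr$ be available from an oracle. If $m,|I|=O(M)$, then the coefficient of $\theta_I$ in $F_1\cdots F_m$ can be computed with $2^{O(M)}$ arithmetic operations and oracle calls, storing polynomially many values. The oracle is asked only about subsets of $I$.
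\end{lemma}

\begin{proof}
For $I=\emptyset$, multiply the constant terms. Otherwise the coefficient is a signed sum over the distributions of $I$ among the factors. In each distribution there is a first index $i$ such that $F_1,\dots,F_i$ receive more than half of $I$. Enumerate $i$ and the parts $I_<,I_=,I_>$ received before, at and after $i$, subject to $|I_<|\le|I|/2<|I_<|+|I_=|$. Ask the oracle about $I_=$, and recurse on $I_<$ and $I_>$. The cost for $|I|=s$ satisfies $C(s)\le m3^s(O(1)+2C(\lfloor s/2\rfloor))$ and $C(0)=O(m)$. Hence $C(s)\le9^s\cdot O(m)^{\log_2s+2}=2^{O(M)}$. \qed
\end{proof}

\noindent{\bf A shallow expression.} Add a common root to the elimination forest. Attach a leaf for each arc below its deeper endpoint, and a dummy leaf below every vertex and below the root. Let $n(x)$ be the number of leaves below $x$. By Kraft's inequality, the children $y$ of $x$ can be made the leaves of a binary tree in which $y$ has depth at most $1+\log_2(n(x)/n(y))$. Hang this tree below $x$, and finally discard the added root. The logarithms telescope, so the resulting tree has height $O(d+\log|G|)$.

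Define $F_x$ to be $\omega_e$ at the leaf of an arc $e$, and $1$ at a dummy leaf. At a binary node it is the product of the values of the children. At the node of a vertex $v$ it is $\ell_v$ applied to the value of the only child. Each $F_x$ is even and involves only vertices that are proper ancestors of $x$. At the top we get $Z_\Mm(G)$.

A \emph{query} consists of a node $x$, spins for the vertices above $x$, and a set $I$ of generators $\theta_i(v)$ of these vertices. It asks for the corresponding coefficient of $F_x$. Queries at leaves are answered directly.

\smallskip\noindent{\bf Answering a query.} Let $x$ be an inner node, $s=|I|$ and $M=\max(s,1)$. In each term of the full expansion of the coefficient, every generator of $I$ comes from exactly one leaf. Call a node \emph{heavy} for this term if more than $s/2$ of them come from its subtree. Let $x=x_0,x_1,\dots,x_j$ be the longest downward path with $j<M$ such that $x_1,\dots,x_j$ are heavy inner nodes. It is unique, since a node has at most one heavy child.

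We group the terms by this path; there are fewer than $2^M$ candidates. Fix one of them. Its \emph{frontier} consists of the children of path nodes that are not on the path, so it has at most $M+1$ nodes. The element $F_x$ is obtained from the product of $F_y$ over the frontier by applying $\ell_v$ for the vertices $v$ on the path. We proceed as follows.
\begin{enumerate}
\item For each vertex on the path, enumerate the basis element of $\Aa$ to which $\ell$ is applied. This fixes its spin, and gives a set $I^+$ of at most $gM$ new generators in total.
\item Enumerate the disjoint subsets of $I\cup I^+$ supplied by the one or two children of $x_j$. They determine whether $x_j$ and its children are heavy. Hence they determine whether the fixed path is the path of the term. If it is not, discard the choice.
\item Query the children of $x_j$ for these subsets. Use Lemma~\ref{lem:product} to obtain the remaining generators from the product over the rest of the frontier, answering its oracle calls recursively.
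\end{enumerate}
Multiply the results by the values of $\ell$ and by the sign of the reordering, and sum up. Each term is counted once. A call that involves a generator of a vertex not above the queried node has answer zero and is skipped. There are at most $K^M$ recursive queries and arithmetic operations, for a constant $K$.

\smallskip\noindent{\bf Running time.} Give a query the potential $\Psi=|I|+(g+1)\cdot\mathrm{height}(x)$. Consider a recursive query at an inner node $y$, at distance $i\geq1$ from $x$. It contains at most $gi$ new generators. Moreover, either it contains at most $s/2$ generators of $I$, or $y$ is a heavy child of $x_j$ and $i=M$. In both cases the potential drops by at least $M/2$. By induction, a query takes $O((2K)^{2\Psi})$ operations. The initial potential is $O(d+\log|G|)$, which gives time $2^{O(d)}|G|^{O(1)}$.

The recursion has polynomial depth, and all enumerations are sequential. Each stored value is a partial sum of an expansion into $2^{O(|G|)}$ products of $O(|G|)$ constants and variables, so it has polynomial size. Hence the space is polynomial. \qed

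\section{Proof of Lemma~\ref{lem:standard}}\label{app:standard}

Suppose that $\sum_i\alpha_iZ_k(G_i)=0$. Any monomial of $Z_k(G)$ determines $|V|$, which is its degree in the variables $z$. It also determines the number of arcs of colour $c$, which is the number of occurrences of channels $(c,j,+)$ in the indices of its variables. So we may assume that all $G_i$ have the same $V$ and the same coloured set $E$.

Let $\Gamma$ be the group of colour-preserving permutations of $E$. Average $\sum_i\alpha_iG_i\in T$ over the permutations of $V$ and over $\Gamma$, acting on tails and heads simultaneously. We obtain an invariant tensor $y$ with $Z_k(y)=0$, and we need to show that $f(y)=0$.

\smallskip\noindent{\bf Removing the vertex functional.} Let $\Omega\colon T\to\C[\tau]\otimes\Aa^{\otimes V}$ be the linear map sending a graph to $\prod_e\omega_e$. The element $\Omega(y)$ is invariant under the signed action of the permutations of $V$. As the $z_{s,I}$ are free variables, $\prod_v\ell_v$ is the projection of $\Aa^{\otimes V}$ onto the coinvariants of this action. In characteristic zero this projection is injective on the invariants. Thus $\Omega(y)=0$.

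\smallskip\noindent{\bf Removing the spins.} Let $\mathcal{P}=\bigotimes_\kappa(\C[V]\otimes\Lambda[V])$, where $\kappa$ ranges over channels. Define a homomorphism $\iota\colon\mathcal{P}\to\C[\tau]\otimes\Aa^{\otimes V}$ by sending the polynomial variable $v$ of channel $\kappa$ to $\xi_\kappa(v)$, and the exterior generator $v$ to $\theta_\kappa(v)$. It is a tensor product of isomorphisms on the exterior factors and of the maps
\[ \C[V]\ni h\ \longmapsto\ \big(h\big((\tau_{\kappa,\sigma(v)})_{v\in V}\big)\big)_{\sigma\colon V\to\{1,\dots,k-1\}} \]
on the polynomial factors. By Theorem~\ref{thm:kl}, each of the latter has kernel $\Kk_k$. So $\ker\iota$ is the sum of the ideals generated by $\Kk_k$ in the individual polynomial factors. In particular, it is homogeneous with respect to the degrees in all the factors.

A \emph{labelling} $\chi$ gives each arc a number $j\le k$ and a parity, thereby selecting one summand of its $\omega_c$. Arcs with the same colour, number and parity form a \emph{class}. We have $\Omega(y)=\iota(\sum_\chi y_\chi)$. Here $y_\chi\in\mathcal{P}$ is obtained by multiplying the tails of each class in the factor of channel $(c,j,+)$, and its heads in the factor of $(c,j,-)$. Even classes use the polynomial factors and odd classes the exterior ones.

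Since $y$ is $\Gamma$-invariant and the summands of $\omega_c$ are even, $y_\chi$ depends only on the sizes of the classes. Different sizes give different degrees in $\mathcal{P}$. Therefore $y_\chi\in\ker\iota$ for every $\chi$.

\smallskip\noindent{\bf Removing the labellings.} Let $\pi_\chi\in\C\Gamma$ be the idempotent that symmetrizes each even class and antisymmetrizes each odd class. Identify polynomials and exterior forms with symmetric and antisymmetric tensors. Then $y_\chi$ is, up to a nonzero scalar, the result of applying $\pi_\chi$ to both the tails and the heads of $y$. On the invariant tensor $y$, applying $\gamma\in\Gamma$ to the heads is the same as applying $\gamma^{-1}$ to the tails. The idempotent $\pi_\chi$ is unchanged by $\gamma\mapsto\gamma^{-1}$. So this result equals $\pi_\chi y$, where from now on $\Gamma$ acts on the tails only.

By the description of $\ker\iota$, the tensor $\pi_\chi y$ is a sum of tensors of the form appearing in (T2). This form is preserved by $\Gamma$. Hence
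\begin{equation}\label{eq:hook}
f(x\pi_\chi y)=0\qquad\text{for all }x\in\C\Gamma\text{ and all }\chi.
\end{equation}

The family of all $\pi_\chi$ is closed under conjugation, so the left ideal $\mathcal{L}$ that it generates is two-sided. The blocks of $\C\Gamma$ are indexed by tuples $(\mu^c)_c$, with one partition for each colour. Suppose that $\mu^c_{k+1}\le k$ for all $c$. Choose as the sizes of the even classes the first $k$ rows of $\mu^c$, and as the sizes of the odd classes the at most $k$ columns of the rest of $\mu^c$. By Pieri's rule, the resulting $\pi_\chi$ acts nontrivially on $\bigotimes_c[\mu^c]$. So this block lies in $\mathcal{L}$.

In every other block, some $\mu^c$ contains a square with side $k+1$, and hence contains $\lambda$. Such a block lies in the two-sided ideal generated by $e_\lambda$ on $k$ arcs of colour $c$. For $\gamma,\gamma'\in\Gamma$ we have $\gamma e_\lambda\gamma'=(\gamma e_\lambda\gamma^{-1})\gamma\gamma'$, and the conjugate is again $e_\lambda$ on $k$ arcs of colour $c$. So (T1) gives $f(xy)=0$ for every $x$ in the block.

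Write $1\in\C\Gamma$ as the sum of its components in the blocks. The last observation and \eqref{eq:hook} show that $f(y)=0$. \qed

\section{Proof of Lemma~\ref{lem:span}}\label{app:span}

We adapt Hilbert's proof of the finite generation of invariants. Representations of Lie superalgebras need not be completely reducible, so the argument is applied to one projective module at a time. The induction over Young diagrams is in the spirit of Kemer's theory~\cite{kemer}.

Let $a\geq1$, let $W=\C^{a|a}$ be the space with $a$ even and $a$ odd basis vectors, and let $\g=\mathfrak{gl}(W)$. Write $(a^a)$ for the square partition with side $a$. We use two known facts. Maps of $\g$-modules are taken to be even.
\begin{enumerate}
\item[(F1)] (Sergeev~\cite{sergeev}, Berele and Regev~\cite{br}.) The signed action of $S_N$ gives a surjection $\C S_N\to\operatorname{End}_\g(W^{\otimes N})$. Its kernel is the sum of the blocks of all $\mu\supseteq((a+1)^{a+1})$. The module $e_{(a^a)}W^{\otimes a^2}$ is a direct sum of copies of the irreducible module with highest weight $\nu=(a,\dots,a\mid0,\dots,0)$.
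\item[(F2)] (Kac~\cite{kac}.) Typical finite-dimensional irreducible modules are projective in the category of finite-dimensional $\g$-modules that are semisimple over the even part of $\g$.
\end{enumerate}
The weight $\nu$ is typical: the products of $\nu+\rho$ with the positive odd roots, $\rho$ being the Weyl vector, are $2a+1-i-j\neq0$ for $1\le i,j\le a$. All the finite-dimensional modules below are subquotients of sums of mixed tensor powers of $W$, so they belong to the category in (F2).

\smallskip\noindent{\bf Networks.} Fix finitely many node types, each with a list of inputs and a list of outputs. A \emph{network} is a finite set of typed nodes together with a bijection from their outputs to their inputs; the matched pairs are \emph{wires}. It has \emph{width} at most $p$ if its nodes can be ordered so that at most $p$ wires join any prefix to the rest.

Fix the number of nodes of each type, so that there are $N\geq1$ wires. Networks on these nodes are elements of $S_N$, and renaming nodes of equal type acts by left and right multiplications. Let $\mathcal{N}$ be the space of formal combinations of such networks up to renaming. Let $\mathcal{I}_a\subseteq\mathcal{N}$ be the image of the sum of the blocks of all $\mu\supseteq(a^a)$. Then $\mathcal{I}_1=\mathcal{N}$. By the branching rule, $\mathcal{I}_a$ is spanned by networks with $e=e_{(a^a)}$ inserted on $a^2$ of their wires.

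For each node type take a generic even tensor, with a factor $W$ for each output and $W^*$ for each input. Let $\Oo$ be the free superalgebra generated by the entries of these tensors. It carries an action of $\g$ and is graded by the numbers of nodes of each type. It is Noetherian, being a finite module over a polynomial ring. Contracting along the wires evaluates a network to an element of $\Oo$.

An \emph{open network} has in addition $a^2$ free inputs and $a^2$ free outputs, which may also be wired directly to each other. It evaluates to a $\g$-equivariant $\Oo$-linear endomorphism of $W^{\otimes a^2}\otimes\Oo$. Joining the free outputs to the free inputs corresponds to taking the supertrace. A closed wire without nodes contributes the factor $a-a=0$.

Each graded component of $\Oo$ is the space of coinvariants of a mixed tensor power of $W$ under renaming of nodes. By averaging, it is a direct summand of that power. A mixed tensor power has nonzero $\g$-invariants only if it has equally many factors $W$ and $W^*$. Therefore (F1) implies:
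\begin{enumerate}
\item[(i)] every $\g$-equivariant $\Oo$-linear endomorphism of $W^{\otimes a^2}\otimes\Oo$ is a combination of values of open networks;
\item[(ii)] an element of $\mathcal{N}$ evaluates to zero if and only if it lies in $\mathcal{I}_{a+1}$.
\end{enumerate}

\begin{lemma}\label{lem:step}
There is $p_a$, depending only on $a$ and the node types, such that every element of $\mathcal{I}_a$ is congruent modulo $\mathcal{I}_{a+1}$ to a combination of networks of width at most $p_a$.
\end{lemma}

\begin{proof}
The module $P=eW^{\otimes a^2}$ is projective by (F1) and (F2). Let $\Ee$ be the graded algebra of $\g$-equivariant $\Oo$-linear endomorphisms of $P\otimes\Oo$. We first show that $\Ee$ is finitely generated.

Let $P'\subseteq P\otimes\Oo$ be the sum of the images of all homogeneous elements of $\Ee$ of positive degree. By Noetherianity, $P'$ is the sum of the images of finitely many of them, say $D_1,\dots,D_m$. Take a homogeneous $D\in\Ee$ of positive degree. Its restriction to $P$ maps into a graded component of $P'$. By projectivity, this restriction lifts along the surjection $(D_1,\dots,D_m)\colon(P\otimes\Oo)^m\to P'$ in that degree. Extending the lift $\Oo$-linearly, we get $D=\sum_iD_iD_i'$ with $D'_i\in\Ee$ of smaller degree. By induction, $\Ee$ is generated by $D_1,\dots,D_m$ and its finite-dimensional part of degree zero.

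By (i), there is thus a finite set $\mathcal{B}$ of open networks such that the elements $eBe$, for $B\in\mathcal{B}$, generate $\Ee$. Now $\mathcal{I}_a$ is spanned by the closures of $eD$, for open networks $D$. The value of such a closure is the supertrace of $eDe\in\Ee$. So it is a combination of supertraces of products $eB_1eB_2\cdots eB_ne$ with $B_i\in\mathcal{B}$. By homogeneity, we may assume that each product has the same nodes as $D$.

Expand every $e$ into permutations and close the products up. Discard the terms containing a closed wire without nodes, as their value is zero. Each remaining term is a network made of blocks of bounded size, arranged in a cycle, with $a^2$ wires running between consecutive blocks. Ordering the nodes block by block bounds its width by $2a^2$ plus the largest number of wires in a member of $\mathcal{B}$. We have found a combination of such networks with the same value as the closure of $eD$. By (ii), the difference lies in $\mathcal{I}_{a+1}$. \qed
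\end{proof}

\noindent{\bf From networks to graphs.} Let $\Mm$ be a model. We use the following node types, with tensors over $\Aa$:
\begin{itemize}
\item an \emph{arc node} with two outputs and tensor $\omega_c$, for each colour $c$;
\item a \emph{product node} with two inputs and one output, representing multiplication;
\item a \emph{unit node} with one output, representing $1$;
\item a \emph{vertex node} with one input, representing $\ell$.
\end{itemize}
Since $g\geq1$, the space $\Aa$ is isomorphic to $\C^{b|b}$, where $b=|Q|2^{g-1}$. Evaluation with these tensors is the specialization of the generic evaluation for $a=b$ along a homomorphism $\Oo\to\Rr$. So it vanishes on $\mathcal{I}_{b+1}$.

Represent a nonempty graph $G$ by a network in which the ends at each vertex are multiplied one by one, starting from a unit node, and the result is fed to a vertex node. Its value is $Z_\Mm(G)$. Apply Lemma~\ref{lem:step} for $a=1,\dots,b$. It follows that $Z_\Mm(G)$ is a combination of values of networks with the same nodes and of width at most $p'=\max_{a\le b}p_a$.

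Consider one such network. Following any wire forward through product nodes, we reach either a vertex node or a directed cycle of product nodes. A cycle evaluates to the supertrace of multiplication by the product of its side inputs. This supertrace vanishes identically on $\Aa$. Indeed, multiplication by $1_s\theta_I$ has zero diagonal for $I\neq\emptyset$, and for $I=\emptyset$ it is a projection onto a space with equal even and odd dimensions. So networks with such cycles have value zero.

In every other network each wire leads to a vertex node, which we call its \emph{owner}. Define a graph $H$ on the vertex nodes, by attaching the two ends of each arc node to the owners of its outputs. Then $|H|=|G|$. Since $\Aa$ is an associative supercommutative algebra, the network has value $Z_\Mm(H)$.

Finally, order the nodes so as to witness width $p'$. Let the $i$-th bag consist of the owners of the wires that are incident to the $i$-th node or pass over it. A bag has at most $p'+3$ elements. The wires with a given owner form a connected subnetwork, so this owner occurs in an interval of bags. Both endpoints of an arc occur in the bag of its arc node. Thus $H$ has pathwidth at most $p'+2$, which proves Lemma~\ref{lem:span}. \qed

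\end{document}
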